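\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]

\title{Codes of Cusps and their Weights on Sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every degree, the codes of the cuspidal surfaces
$Y\subset\PP_3(\C)$ given by the two constructions of Barth and Rams.
We also construct sextics with 21, 30, 33 and 36 three-divisible cusps.
So the sizes of the non-empty 3-divisible sets of cusps on sextics are
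exactly 18, 21, 24, 27, 30, 33 and 36.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note treats two problems arising from the paper [BR1] of Barth and
Rams: to find the codes of all the surfaces constructed there, and to
decide how many points a 3-divisible set of cusps on a sextic can have.

A cusp is a surface singularity analytically isomorphic to $xy=z^3$.
Suppose that $Y\subset\PP_3$ has the cusps $P_1,\dots,P_n$. On its
minimal resolution $X$ write $E'_\nu,E''_\nu$ for the curves over $P_\nu$
and $H$ for the class of a plane section. The {\em extended code} of $Y$ is
$$\EE(Y)=\Big\{(i_0,\dots,i_n)\in\F_3^{n+1}:\
i_0H+\sum i_\nu(E'_\nu-E''_\nu)=0\mbox{ in }H^2(X,\F_3)\Big\}.$$
The words with $i_0=0$ form the proper code. Their supports are the
{\em 3-divisible} sets of cusps.

Barth and Rams give two constructions of cuspidal surfaces, the direct
one $s_1\cdots s_k-s^3=0$ and the residual one $(s_1\cdots s_k-s^3)/r=0$.
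In both, each factor $s_i$ yields a word $w_i$. Their main result
[BR1, thms.~2.1, 2.2] is that the $w_i$ generate $\EE(Y)$ for the direct
construction in degree six. Its proof depends on the minimal weight of
words on sextics. In theorem~\ref{codes} we find the code for both
constructions in all degrees. It is generated by the $w_i$, except in one
series of residual surfaces, where exactly one more generator is needed.
The sextic with 27 cusps from [BR1] belongs to this series.

The size $n$ of a non-empty 3-divisible set on a sextic is a multiple of
three with $18\le n\le 36$, by [BR2] and [M]. In [BR1] the values 18, 24
and 27 are realized, and the question which values occur is left open.
Sextics with 35 and 36 cusps are known [L1, L2], but the recent account
[C] still lists the same three weights. In theorem~\ref{sextics} we show
that all seven values occur:
$$\begin{array}{c|ccccccc}
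n&18&21&24&27&30&33&36\\ \hline
\mbox{see}&\mbox{[BR1]}&\S 2.1&\mbox{[BR1]}&\mbox{[BR1]}&\S 2.1&\S 2.2&\S 2.3
\end{array}$$
For even sets of nodes on sextics the analogous list is $24,32,40,56$, by
Catanese and Tonoli [CT]. We do not decide the other question mentioned
in [BR1], whether a quintic can have 18 three-divisible cusps. For recent
work on cuspidal quintics see [BoR, BRR].

\medskip
{\em Notations and conventions:} We work over $\C$ and put $\F=\F_3$,
$\omega=e^{2\pi i/3}$. Divisors on $Y$ are Weil divisors. The divisor of a
form $g$ on $Y:f=0$ is the intersection cycle of $f=0$ and $g=0$, so it
can be read off from a factorization of $f$ modulo $g$.

\section{Codes}

\subsection{Words and cube roots}

Let $Y$ have no singularities other than cusps. Denote by $\hat Y$ the
smooth locus of the affine cone over $Y$. Descriptions of codes like the
following one are well known, cf.\ [C].

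\begin{lemm}\label{kummer}
$\EE(Y)\simeq H^1(\hat Y,\F)$.
\end{lemm}

Proof. Let $\Lambda\subset\Pic X$ be the lattice with basis
$H,E'_\nu,E''_\nu$. Then $\Pic\hat Y=\Pic X/\Lambda$. As $X$ is simply
connected, $\Pic X$ is a primitive sublattice of $H^2(X,\Z)$. So
multiplication by 3 identifies the 3-torsion of $\Pic\hat Y$ with the
kernel of $\Lambda/3\Lambda\to H^2(X,\F)$. An element of this kernel is
orthogonal mod 3 to all $E'_\nu,E''_\nu$, hence is a combination of $H$
and the $E'_\nu-E''_\nu$. So the kernel is $\EE(Y)$. All units on $\hat Y$
are constant, and the Kummer sequence gives the assertion. \eop

For a divisor $D$ on $Y$ with proper transform $\tilde D$ we define the
{\em local class}
$$\cl_\nu(D):=\tilde D.(E'_\nu-E''_\nu)\in\F.$$
It is additive in $D$ and has the following properties.
\begin{itemize}
\item It vanishes if $D$ is Cartier at $P_\nu$, because $E'_\nu-E''_\nu$
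is orthogonal mod 3 to both exceptional curves.
\item If $D$ is a curve passing smoothly through $P_\nu$, then
$\cl_\nu(D)=\pm1$. Indeed, by the equation $xy=z^3$ the tangent line of
$D$ lies in exactly one of the two planes of the tangent cone. These
planes correspond to $E'_\nu$ and $E''_\nu$, so the plane determines the
sign.
\end{itemize}
Now let $\varphi$ be a quotient of forms, of degree $e$, with
$\dv\varphi=3D$. Then $eH\sim3\tilde D+\sum(a_\nu E'_\nu+b_\nu E''_\nu)$.
Intersecting with $E'_\nu$ and $E''_\nu$ gives
$b_\nu\equiv-a_\nu\equiv\cl_\nu(D)$ mod 3. So $\varphi$ defines the word
$$[\varphi]:=(e,\cl_1(D),\dots,\cl_n(D))\in\EE(Y).$$

To bound the code from above we use the following case of the Lefschetz
theorem with large fibres [GM, part II, 1.1]:

{\em Let $U$ be a smooth connected variety and $\psi:U\to\PP_M$ a morphism
whose fibres have dimension $\le\dim U-3$. For a general hyperplane $\Pi$
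the map $\pi_i(\psi^{-1}\Pi)\to\pi_i(U)$ is bijective for $i\le1$ and
surjective for $i=2$.}

\begin{lemm}\label{lef}
Let $F(y_1,\dots,y_N)$ be weighted homogeneous with integral weights
$e_j>0$. Let $V$ be a non-empty, connected, $\C^*$-invariant Zariski-open
subset of $\{F=0\}$ on which $dF\ne0$. Assume that for general forms
$\phi_j$ of degrees $e_j$ the surface $Y:F(\phi_1,\dots,\phi_N)=0$ has only
cusps. Then for general $\phi_j$
$$\dim\EE(Y)\le\dim H^1(V,\F).$$
\end{lemm}

Proof. The dimension of $\EE(Y)$ is constant on a dense Zariski-open set
of tuples $(\phi_j)$, so we may choose the $\phi_j$ one after the other.
Put $W_0=(\C^4\setminus0)\times V$, define $W_j\subset W_{j-1}$ by
$y_j=\phi_j(x)$, and let $U_j$ be the quotient of $W_j$ by the free action
of $\C^*$.

Assume inductively that $U_{j-1}$ is smooth and connected of dimension
$N+3-j$. The variable $y_j$ and the monomials of degree $e_j$ in $x$
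define a morphism from $U_{j-1}$ to a projective space. On a fibre only
$y_{j+1},\dots,y_N$ vary, so the fibres have dimension $\le N-j$. The
preimage of a general hyperplane is $U_j$. It is smooth by Bertini, and
the Lefschetz theorem applies to it. The homotopy sequences of the
$\C^*$-bundles then show $\pi_1(W_j)\simeq\pi_1(W_{j-1})$.

Hence $\pi_1(W_N)\simeq\pi_1(V)$. But $W_N$ is a dense Zariski-open subset
of $\hat Y$, so $\pi_1(W_N)\to\pi_1(\hat Y)$ is onto. Now apply
lemma~\ref{kummer}. \eop

\subsection{The two constructions}

We recall the surfaces $Y:f=0$ of [BR1, section 1]. Always $k\ge2$.

In the {\em direct construction} $f=s_1\cdots s_k-s^3$, with general forms
$s_i,s$ of positive degrees satisfying $\sum\deg s_i=3\deg s$.

In the {\em residual construction} one fixes positive integers
$b,c_1,\dots,c_k$ with $b\le3c_i$ and $b\le c:=\sum c_i$. One takes
general forms $r,r_i,t_i,t$ of degrees $b,c_i,3c_i-b,c-b$ and puts
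$$s_i=r_i^3+rt_i,\qquad s=r_1\cdots r_k+rt,\qquad
f=(s_1\cdots s_k-s^3)/r.$$

The following is shown in [BR1, sections 1.1--1.3]. The singular points
of $Y$ are the points $s_i=s_j=s=0$, $i<j$, with $r\ne0$ in the residual
case. They are transversal intersections of these three surfaces and
cusps of $Y$, and they exist for each pair $i<j$. Moreover
$\dv s_i=3B_i$, and at such a cusp $B_i$ and $B_j$ have opposite non-zero
local classes, while the other $B_m$ do not pass through it.

Put $w_i=[s_i]$. The word $\sum a_iw_i$ has the value $a_i-a_j$ at all
cusps on $B_i\cap B_j$, if the exceptional curves are labelled suitably.
So the only relation is $\sum w_i=[s^3]=0$, and the $w_i$ span a space of
dimension $k-1$.

\begin{theo}\label{codes}
{\bf a)} For the direct construction in any degree, and for the residual
construction with $b<3c_i$ for some $i$, the code $\EE(Y)$ is generated by
$w_1,\dots,w_k$ and has dimension $k-1$.

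{\bf b)} For the residual construction with $b=3c_1=\dots=3c_k$ the code
$\EE(Y)$ has dimension $k$. It is generated by the $w_i$ and the word
$[\varphi]$ of lemma~\ref{extra}.
\end{theo}

Proof of a). In the direct case regard $s_1,\dots,s_k,s$ as independent
variables. In the residual case assume $b<3c_1$, regard those of the
forms $r,r_i,t_i,t$ which have positive degree as independent variables,
and keep the others as general constants. Then $f$ becomes a weighted
homogeneous polynomial $F$. It is linear in the variable $s_1$, resp.\
$t_1$, with coefficient $s_2\cdots s_k$. So
$$V:=\{F=0,\ s_2\cdots s_k\ne0\}$$
is isomorphic to the complement of $k-1$ irreducible hypersurfaces in an
affine space. Thus $H_1(V,\Z)=\Z^{k-1}$, and lemma~\ref{lef} gives
$\dim\EE(Y)\le k-1$. \eop

\subsection{The case $b=3c_1=\dots=3c_k$}

Here $k\ge3$, the $t_i=\tau_i^3$ are non-zero constants, and $t$ is
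constant only for $k=3$. Adjoin a cube root $\rho$ of $r$ and put
$$m_{i,a}=r_i+\omega^a\tau_i\rho,\qquad N_a=m_{1,a}\cdots m_{k,a}
\qquad(a=0,1,2).$$
Then $s_i=m_{i,0}m_{i,1}m_{i,2}$, and $N_0N_1N_2=s^3$ on $Y$. The
substitution $\gamma:\rho\mapsto\omega\rho$ raises the index $a$ by one,
modulo 3.

\begin{lemm}\label{extra}
Put $\chi=1+N_0/s+N_0N_1/s^2$. Then $\varphi:=N_1N_2^2\chi^3$ is a
homogeneous rational function on $\hat Y$ whose divisor is divisible by 3.
The word $[\varphi]$ is not a combination of the $w_i$.
\end{lemm}

Proof. We have $\gamma(\chi)=\chi\cdot s/N_0$ and
$\gamma(N_1N_2^2)=N_1N_2^2\cdot(N_0/s)^3$. So $\varphi$ is
$\gamma$-invariant. On $r=r_i=0$ we have $f=t_i\prod_{j\ne i}r_j^3$, so no
$r_i$ vanishes on a component of $Y\cap\{r=0\}$. At the general point of
such a component $N_a=s\ne0$ and $\chi=3$, so $\varphi$ is a unit there.

Near a point with $r\ne0$ choose a branch of $\rho$. For each $i$ at most
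one factor $m_{i,a_i}$ of $s_i$ vanishes at the point. Up to a unit,
$\varphi$ therefore equals $\chi^3\prod s_i^{a_i}$, the product taken over
the vanishing $s_i$. Hence $\dv\varphi$ is divisible by 3. At a cusp on
$B_1\cap B_2$ the word $[\varphi]$ has the value $a_1-a_2$, which is
determined by
$$\omega^{a_1-a_2}=\frac{r_1\tau_2}{r_2\tau_1}.$$
Suppose that for general data this value is the same at all cusps on
$B_1\cap B_2$. By continuity it is then constant on a dense Zariski-open
subset of the space of data $(r,r_i,\tau_i,t)$. But replacing $\tau_1$ by
$\omega\tau_1$ changes the value and does not change $Y$. So $[\varphi]$,
unlike $\sum a_iw_i$, is not constant on these cusps. \eop

Part b) of theorem~\ref{codes} now follows from

\begin{prop}
In this case $\dim\EE(Y)\le k$.
\end{prop}

Proof. Define $F$ as in the proof of part a), and let $V$ be the whole
smooth locus of $F=0$. By lemma~\ref{lef} it suffices to show
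$\dim H^1(V,\F)\le k$.

{\em Case $k=3$.} The variables are $r_1,r_2,r_3,r$, and $F=0$ defines a
double plane $T\subset\PP(1,1,1,3)$ branched over a sextic. The map
$Y\to T$ is surjective, and points over singularities of $T$ are singular
on $Y$. So the singularities of $T$ are the cusps $s_i=s_j=s=0$, $r\ne0$.
There are three for each pair $i<j$, one for each value of $r_i/r_j$.
Thus $T$ is a K3 surface with nine cusps. The proof of lemma~\ref{kummer}
identifies $H^1(V,\F)$ with its extended code. Here $H^2=2$ forces $i_0=0$,
and non-zero words have weight 6 or 9 by [B]. By the Griesmer bound such a
code of dimension four would have length $\ge6+2+1+1>9$.

{\em Case $k\ge4$.} Now $t$ is a variable too, and where $r\ne0$ it can be
replaced by $s$. Let $V'$ be the triple cover $\rho^3=r$ of
$V\cap\{r\ne0\}$. The functions $z_i=r_i/(\tau_i\rho)$ and
$\sigma=s/(\tau_1\cdots\tau_k\rho^k)$ identify $V'$ with $\C^*\times M$,
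where $M$ is the smooth locus of
$$\sigma^3=(z_1^3+1)\cdots(z_k^3+1).$$
This hypersurface is the quotient of the product of the $k$ curves
$u_i^3=z_i^3+1$ by the group of $k$-tuples of cube roots of unity with
product one. The action is free exactly over $M$, and the complement has
codimension two. Let $\Gamma=\Z_3*\Z_3*\Z_3$ be the orbifold fundamental
group of the $z$-line. Then $\pi_1(M)$ is the kernel of the map
$\Gamma^k\to\Z_3$ which sends all $3k$ generators to 1. The commutator of
$(g,g^{-1},1,\dots)$ and $(h,1,h^{-1},\dots)$ is $([g,h],1,1,\dots)$. So
$\pi_1(M)$ has the same commutator subgroup as $\Gamma^k$, and
$$H^1(M,\F)=\F^{3k}/\F\cdot(1,\dots,1).$$
It follows that $H^1(V',\F)$ is generated by the Kummer classes of $\rho$
and the $m_{i,a}$, with the single relation that the classes of the
$m_{i,a}$ have sum zero.

As $\partial F/\partial t=-3s^2$, the variety $V$ meets $r=0$ transversally
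at the points with $r_1\cdots r_k\ne0$. So the class of $r$ does not extend
to $V$, and $H^1(V,\F)\to H^1(V',\F)$ is injective. A class in the image is
unramified along $\rho=0$, hence does not involve $\rho$. It is also
$\gamma$-invariant modulo the relation. So its coefficient at $m_{i,a}$ has
the form $n_i+an_0$ with $n_0,\dots,n_k\in\F$. Modulo the relation these
classes form a space of dimension $k$. \eop

In particular the general sextic with 27 cusps of [BR1, section 2.3] has a
code of dimension three.

\section{Sextics}

\begin{theo}\label{sextics}
A sextic surface with at most rational double points and with a
3-divisible set of $n>0$ cusps exists if and only if
$$n\in\{18,21,24,27,30,33,36\}.$$
For each of these $n$ there is such a sextic with no singularities other
than the $n$ cusps.
\end{theo}

The condition is necessary: $3$ divides $n$ by [BR1, introduction], we have
$n\ge18$ by [BR2, thm.~1.1], and Miyaoka's bound $\frac14d(d-1)^2$ for the
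number of cusps in degree $d$ gives $n\le37$, see [M]. Sextics whose
singular locus is a 3-divisible set of 18, 24 or 27 cusps are given in
[BR1]. It remains to treat the other four values.

\subsection{21 and 30 cusps}

We use two cubic surfaces which intersect in three times a twisted cubic.
Let $\epsilon=e^{\pi i/3}$, so that
$\epsilon+\bar\epsilon=\epsilon\bar\epsilon=1$, and put
$$u_0=x_0^2x_3-(1+\epsilon)x_0x_1x_2+\epsilon x_1^3,\qquad
u_1=x_0x_3^2-(1+\bar\epsilon)x_1x_2x_3+\bar\epsilon x_2^3.$$
On $x_0=1$ introduce coordinates $t,y,z$ by
$$x_1=t,\qquad x_2=t^2+y,\qquad x_3=t^3+(1+\epsilon)ty+z.$$
Substitution gives
\begin{equation}\label{tw}
u_0=z,\qquad u_1=\bar\epsilon y^3+z(\epsilon t^3+3\epsilon ty+z).
\end{equation}
The only common zero of $u_0$ and $u_1$ on $x_0=0$ is
$P_\infty=(0:0:0:1)$. So their intersection cycle is $3A$, where $A$ is the
twisted cubic $(1:t:t^2:t^3)$.

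By Bertini and (\ref{tw}), the general surface $u_0+\lambda u_1=0$ has
isolated singularities. The substitutions $x_i\mapsto\mu^ix_i$ permute the
surfaces with $\lambda\ne0$ transitively. So the cubics
$$a:=u_0+u_1,\qquad b:=u_0-u_1$$
have isolated singularities. Choose linear forms $l,m$, not vanishing at
$P_\infty$, such that
\begin{itemize}
\item the plane cubics $A_1:b=l=0$ and $A_2:a=m=0$ are smooth;
\item the polynomials $l|A$, $m|A$, $1+\epsilon t^3$, $1-\epsilon t^3$ are
pairwise coprime.
\end{itemize}
In particular $A_1\cap A_2=\emptyset$. We consider the sextic
$$Y:\quad f:=al^3+bg=0$$
in two cases:
\begin{itemize}
\item[I)] $g$ is a general cubic form;
\item[II)] $g=\mu m^3+\nu a$ with general $\mu,\nu\in\C$.
\end{itemize}

1) By Bertini, $Y$ is smooth outside $A\cup A_1$ in case I, and outside
$A\cup A_1\cup A_2$ in case II.

2) Write $f=h_0u_0+h_1u_1$ with $h_0=l^3+g$ and $h_1=l^3-g$. At $P_\infty$
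we have $df=h_1dx_0\ne0$. Along the rest of $A$, by (\ref{tw}),
$$f=zv+\bar\epsilon h_1y^3,\qquad
v:=h_0+h_1(\epsilon t^3+3\epsilon ty+z).$$
So the singular points of $Y$ on $A$ are the zeros of
$$v|A=l^3(1+\epsilon t^3)+g(1-\epsilon t^3).$$
In both cases this is a general member of a linear system of degree 12
without base points. It has twelve simple zeros, and $lm\ne0$ there. Also
$h_1\ne0$ there, since $v=h_1=0$ would imply $h_0=0$ and $l=0$. At these
points $z,v,y$ are local coordinates, so they are cusps of $Y$.

3) On $A_1\setminus A$ we have $a\ne0$ and $df=g\,db$. The restriction
$g|A_1$ is a general member of a linear system without base points. It has
nine simple zeros, none of them on $A$. There $b,g,l$ are local
coordinates, so these nine points are cusps.

4) In case II we have $f=a(l^3+\nu b)+\mu bm^3$. As in 3), the
singularities on $A_2\setminus A$ are nine cusps.

5) Each of these cusps lies on exactly one of the curves listed in 1). In
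both cases $\dv b=3(A+A_1)$. In case II also $\dv a=3(A+A_2)$, hence
$$\dv(ab)=3(2A+A_1+A_2).$$
By section 1.1 the word $[b]$ in case I, and the word $[ab]$ in case II,
lies in the proper code and is non-zero at every cusp.

\medskip
Steps 1)--5) prove

\begin{prop}
The singular locus of $Y$ is a 3-divisible set of 21 cusps in case I, and
of 30 cusps in case II.
\end{prop}

\subsection{33 cusps}

Here $Y$ will be a cyclic triple cover of a double plane with seven cusps,
branched over a curve with twelve nodes. We use coordinates $(x:y:z:w)$,
and the index $i$ is read modulo 3.

Let $l_i$ be linear and $p_i$ quadratic forms in $x,y,z$ with
$$l_1+l_2+l_3=0,\qquad p_1+p_2+p_3=0.$$
Put
$$q_i=p_i+l_{i+1}l_{i+2},\qquad h=\sum l_ip_i+2l_1l_2l_3,\qquad
g=p_1l_2-p_2l_1.$$
The forms $g$ and $h$ are invariant under cyclic permutations of the
indices. We have
\begin{equation}\label{disc}
\Delta:=h^2-4q_1q_2q_3=g^2-4p_1p_2p_3.
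\end{equation}
Indeed, with $n_i=l_ip_i$ and $L=l_1l_2l_3$,
$$q_1q_2q_3=L^2+L\sum n_i+\sum_{i<j}n_in_j+p_1p_2p_3.$$
Hence $\Delta+4p_1p_2p_3=(n_3-n_1-n_2)^2-4n_1n_2$, and this equals $g^2$
because $n_3-n_1-n_2=p_1l_2+p_2l_1$. Our sextic is
$$Y:\quad f:=w^6-hw^3+q_1q_2q_3=0.$$
With $\eta:=2w^3-h$ we have $4f=\eta^2-\Delta$.

\medskip
Next we specialize the forms. Take three points $(a_i;\alpha)$,
$(b_i;\beta)$, $(c_i;\gamma)$ on the irreducible cone
$$a_1+a_2+a_3=0,\qquad a_1a_2a_3+2\alpha^3=0$$
and put
$$p_i=a_iyz+b_izx+c_ixy,\qquad s=\alpha yz+\beta zx+\gamma xy.$$
The terms $(yz)^3,(zx)^3,(xy)^3$ cancel in $p_1p_2p_3+2s^3$. Therefore
$$p_1p_2p_3+2s^3=xyz\cdot K$$
with a cubic $K$ vanishing at the coordinate vertices $Q_1,Q_2,Q_3$. Let
$\mathcal P$ be the irreducible variety of those triples of points for
which the conics $p_1,p_2$ meet exactly in $Q_1,Q_2,Q_3$ and a fourth point
$Q_0$, with $xyz\cdot s\ne0$ at $Q_0$. Define $\lambda\ne0$ by
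$\lambda^2=-(K/xyz)(Q_0)$ and put
$$g=K/\lambda+\lambda xyz,\qquad G=K/\lambda-\lambda xyz.$$
The cubic $g$ vanishes at $Q_0,\dots,Q_3$. By Noether's theorem
$g=p_1l_2-p_2l_1$ with unique linear forms $l_1,l_2$, and we put
$l_3=-l_1-l_2$. This defines $Y$. From $g^2-G^2=4xyzK$ we obtain
\begin{equation}\label{torus}
\Delta=G^2+8s^3.
\end{equation}
Changing the sign of $\lambda$ changes the signs of $l_i,g,G,h$ and leaves
$q_i$ and $\Delta$ as they are.

\begin{lemm}\label{open}
On a dense Zariski-open subset of $\mathcal P$ the following holds.

{\bf a)} The conics $q_i$ are smooth. They meet pairwise transversally in
twelve distinct points, and $h\ne0$ at these points.

{\bf b)} The curves $G=0$ and $s=0$ meet transversally in six points
$Q_1,\dots,Q_6$.

{\bf c)} The form $h$ does not vanish at any singular point of $\Delta=0$,
and $Q_0,\dots,Q_6$ are ordinary cusps of this curve.
\end{lemm}

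Proof. The conditions in a) and b) are open, and cyclic permutation of the
indices acts on $\mathcal P$. So it suffices to find one point of
$\mathcal P$ where b) holds, $q_2$ is smooth, and $q_2=q_3=0$ consists of
four points with $q_1h\ne0$. Take
$$p_1=zx-xy,\quad p_2=3yz-2zx-xy,\quad p_3=-3yz+zx+2xy,\quad
s=x(\omega z-\omega^2y).$$
Here $Q_0=(1:1:1)$. Put $\theta=\omega-\omega^2$, so that $\theta^2=-3$,
and $t=y+z$, $v=(z-y)/\theta$. One computes
$$K=9(z-y)(xt-yz)-3\theta x^2t,\qquad\lambda^2=6\theta,$$
$$\lambda l_1=\theta(3v-2x),\qquad\lambda(l_2-l_3)=9t,$$
and from this
\begin{align*}
q_1&=\tfrac{\theta}{24}\big((2x+3v)^2+27t^2\big),\\
q_2+q_3&=-\tfrac{\theta}{6}(4x^2-6xv+9v^2),\\
q_2-q_3&=\tfrac32(t^2-3tv+3v^2).
\end{align*}

a) The form
$12q_2=9(t-\frac32v)^2-\theta(2x-\frac32v)^2+\frac{27}4(1-\theta)v^2$
has rank three. The solutions of $q_2=q_3=0$ are the four points
$$v=1,\quad 2x=-3\zeta,\quad t=1-\zeta',\qquad
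\zeta,\zeta'\in\{\omega,\omega^2\}.$$
There $|2x+3v|^2=27$ and $27|t|^2=81$, so $q_1\ne0$. And there
$h=\sum l_iq_i-L$ equals $l_1p_1=\theta xv\,l_1\ne0$.

b) The conic $s=0$ consists of the line $x=0$ and the line
$(y,z)=(\omega r,\omega^2r)$. On them $\lambda G=K-6\theta xyz$ restricts to
$$9yz(y-z),\qquad\mbox{resp.}\qquad3\theta r(x^2+xr+3r^2).$$
This gives six distinct points.

c) This follows from a) and b). If $h$ vanishes at a singular point of
$\Delta$, then by (\ref{disc}) the curve $q_1q_2q_3=0$ is singular there,
against a). The points $Q_1,\dots,Q_6$ are cusps by (\ref{torus}). The point
$Q_0$ is singular by (\ref{disc}), so $2l_1l_2l_3=h\ne0$ at $Q_0$. As
$p_1,p_2$ are local coordinates at $Q_0$, the curve $g=0$ is smooth there.
On it $p_i=\xi l_i$ with a local parameter $\xi$, so $p_1p_2p_3$ vanishes
on it to order exactly three. By (\ref{disc}), $Q_0$ is a cusp. \eop

\begin{lemm}\label{nomore}
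The open set of lemma~\ref{open} contains points for which the conics $p_i$
are smooth and $Q_0,\dots,Q_6$ are the only singularities of $\Delta=0$.
\end{lemm}

Proof. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in
$x,y,z$. Consider the point of $\mathcal P$ given by
$$p_1=e_2-3yz,\quad p_2=e_2-3zx,\quad p_3=e_2-3xy,\quad s=e_2.$$
These conics are smooth, $Q_0=(1:1:1)$, $K=9e_1e_2-27e_3$ and
$\lambda^2=-54$. So
$$\lambda g=9(e_1e_2-9e_3),\qquad\lambda G=9(e_1e_2+3e_3).$$
The cubic $g$ is singular at $Q_0$, so by (\ref{disc}) the curve $\Delta$
has an ordinary triple point $D_4$ there. At each of $Q_1,Q_2,Q_3$ the
curves $G$ and $s$ are smooth with intersection number two. By
(\ref{torus}) these points have type $A_5$.

There are no other singularities. Where $x,y,z$ are distinct, $e_1,s,G$ are
local coordinates on $\C^3$, and a singular point would satisfy $s=G=0$.
But this holds only at the vertices. The line $y=z$ is not a component,
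since $\Delta(0,1,1)\ne0$. It contains the triple point $Q_0$ and the
double point $(1:0:0)$, hence no further singular point. The same holds for
$x=y$ and $x=z$.

Now take a nearby point of $\mathcal P$ in the open set of
lemma~\ref{open}. All singularities of the new curve lie near the four old
ones. Near each $A_5$ there are two cusps, and near the $D_4$ there is one.
In a deformation of a simple singularity, the singularities of a nearby
fibre correspond to the connected components of a diagram obtained by
deleting vertices from the Dynkin diagram [S]. Such a subdiagram of $A_5$
with two components $A_2$ has no other component. Neither has a subdiagram
of $D_4$ with one component $A_2$. \eop

\begin{prop}
For a point of $\mathcal P$ as in lemma~\ref{nomore} the singular locus of
$Y$ is a 3-divisible set of 33 cusps.
\end{prop}

Proof. {\em Step 1: The singularities.} The point $(0:0:0:1)$ is not on
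$Y$. Where $w\ne0$ we may use $\eta$ as a local coordinate instead of $w$.
Since $4f=\eta^2-\Delta$, the singular points with $w\ne0$ are the points
$2w^3=h$ over $Q_0,\dots,Q_6$. By lemma~\ref{open}~c) these are 21 cusps.
The singular points with $w=0$ are the twelve nodes of $q_1q_2q_3=0$. They
are cusps, because $f=q_1q_2q_3-w^3(h-w^3)$ and $h\ne0$ there.

\smallskip
{\em Step 2: A word.} Consider the following complete intersection curves
on $Y$:
$$B_i:\ w=q_i=0,\qquad C_i^\pm:\ p_i=\eta\mp g=0,\qquad
C:\ s=\eta-G=0.$$
By (\ref{disc}) and (\ref{torus})
$$\dv p_i=C_i^++C_i^-,\qquad\dv(\eta-g)=C_1^++C_2^++C_3^+,\qquad
\dv(\eta-G)=3C.$$
Put $z_i=w^3-l_iq_i$. Substituting the definitions one finds
\begin{align*}
f&\equiv q_i\,p_{i+1}\,p_{i-1}\pmod{z_i},\\
2z_i&\equiv\eta+g\pmod{p_{i+1}},\\
2z_i&\equiv\eta-g\pmod{p_{i-1}}.
\end{align*}
Hence $\dv z_i=3B_i+C_{i+1}^-+C_{i-1}^+$. Adding up,
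$$\dv\frac{z_1\,p_3\,(\eta-g)(\eta-G)}{z_2\,p_2}=3D,\qquad
D:=B_1-B_2+C_3^++C.$$
This quotient has degree six, so it defines a word in the proper code.

\smallskip
{\em Step 3: The local classes of $D$.} At the twelve cusps on $w=0$ we
have $\eta=-h\ne0$. If $C_3^+$ passes through such a point, then $\eta+g$
is a unit there and $C_3^+$ is cut out by $p_3$. In the same way $C$ would
be cut out by $s$. So these two curves do not contribute. The curves $B_i$
are smooth and $B_1+B_2+B_3=\dv w$. So at a point of $B_i\cap B_j$ the
curves $B_i$ and $B_j$ have opposite non-zero classes. Hence $B_1-B_2$ has
a non-zero class at all twelve points.

At the other 21 cusps only $C_3^+$ and $C$ matter. The curve $C_3^+$ passes
smoothly through the cusps over $Q_0,\dots,Q_3$. It misses those over
$Q_4,Q_5,Q_6$, since by (\ref{disc}) a point of $\Delta=0$ with $p_3=0$ and
$p_1p_2\ne0$ is smooth. The curve $C$ passes smoothly through the cusps
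over $Q_1,\dots,Q_6$ and misses those over $Q_0$. So $D$ has a non-zero
class over $Q_0,Q_4,Q_5,Q_6$.

At $Q_1,Q_2,Q_3$ the difference $g-G=2\lambda xyz$ vanishes to order two.
So over these points the tangent lines of $C_3^+$ and $C$ lie in the same
plane $d(\eta-G)=0$ of the tangent cone. The two curves have the same class
$\pm1$, and the class of $D$ is $\pm2\ne0$. \eop

\subsection{36 cusps}

Sextics with 36 cusps arise from Gallarati's form of the covering
construction of B.~Segre, see [L2]: one substitutes $y_i=x_i^3$ in a
quadric touching the four coordinate planes. We take the smooth quadric
$$S:\quad\sum y_i^2-\sum_{i<j}y_iy_j=0$$
and show that the resulting cusps are 3-divisible.

\begin{prop}
The singular locus of the sextic
$$Y:\quad f:=\sum_{i=0}^3x_i^6-\sum_{i<j}x_i^3x_j^3=0$$
is a 3-divisible set of 36 cusps.
\end{prop}

Proof. We have $\partial f/\partial x_i=3x_i^2(3y_i-\sum y_j)$. So a point
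is singular if and only if one $y_i$ vanishes and the other three are
equal. This gives nine points on each coordinate plane. They are cusps,
because for instance
$$f=(y_1+\omega y_2+\omega^2y_3)(y_1+\omega^2y_2+\omega y_3)
-x_0^3(y_1+y_2+y_3-y_0).$$

Fix a ruling of $S$, and let $L_i$ be its line in the tangent plane
$y_i=0$. Under the finite map $Y\to S$ it pulls back to $3A_i$, where $A_i$
is a smooth Fermat cubic in the plane $x_i=0$. This cubic contains the nine
cusps in that plane and no others. There is a rational function on $S$ with
divisor $L_0+L_1-L_2-L_3$. On $Y$ its divisor is $3(A_0+A_1-A_2-A_3)$, so it
defines a word of weight 36 in the proper code. \eop

This completes the proof of theorem~\ref{sextics}.

\end{document}
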